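\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\RR}{\check{\mathsf R}}

\begin{document}

\title{Intertwining operators and the elliptic $R$-operator for generic representations of the $\ZZ_n$ Sklyanin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct the elliptic $R$-operator for two generic infinite-dimensional representations of the algebra defined by Belavin's $\ZZ_n$-symmetric $R$-matrix. Each representation depends on $n$ arbitrary complex parameters and acts by difference operators in $n(n-1)/2$ variables and one grading variable. All permutations of the parameters in a product of $L$-operators are realized by explicit products of elliptic hypergeometric series of type $A$ with operator argument. For distinct parameters these intertwining operators are unique up to periodic factors. For all parameters they satisfy the Coxeter relations, and the Yang--Baxter equation follows. The case $n=2$ is the construction of Zabrodin and of Derkachov, Karakhanyan and Kirschner. As in that construction, the series are formal.
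\end{abstract}

\section{Introduction}

The elliptic solution of the Yang--Baxter equation in $\CC^n\otimes\CC^n$ is Belavin's matrix \cite{Bel}, which for $n=2$ is the $R$-matrix of the 8-vertex model. Let $\check R(u)$ be this matrix multiplied by the permutation. The relation
\begin{equation}\label{RLL}
L_1(u)L_2(v)\check R(u-v)=\check R(u-v)L_1(v)L_2(u)
\end{equation}
for an $n\times n$ matrix $L(u)$ which is a theta-function of first order in $u$ defines the $\ZZ_n$ Sklyanin algebra. To build integrable chains with a given representation in both the quantum and the auxiliary space, one needs the $R$-operator, which interchanges two such representations in their tensor product.

For $n=2$ the representations of arbitrary complex spin were found by Sklyanin \cite{Skl}. Zabrodin \cite{Z} expressed the intertwining operator for spins $\ell$ and $-\ell-1$ as an elliptic hypergeometric series in the shift operator, assembled the $R$-operator from it, and proved the Yang--Baxter equation. The same $R$-operator had been obtained in \cite{DKK} from permutations of parameters. Derkachov and Spiridonov \cite{DS} later replaced the series by integral operators. Paper \cite{Z} ends by asking how far its methods extend to other elliptic algebras.

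For $n\ge3$ an $R$-operator is known for the factorized $L$-operator \cite{Has}: it is that of Bazhanov and Sergeev \cite{BS}, see also \cite{Yagi}. This representation has two parameters and $n-1$ variables, and corresponds to highest weights with a single row. A generic representation of $gl(n)$ has $n$ parameters and $n(n-1)/2$ variables. In the rational case its $R$-operator was constructed by Derkachov and Manashov \cite{DM}. In the elliptic case modules with general weights have been studied \cite{Ch,TV,OF1,OF2}, but we do not know of a construction of the corresponding $R$-operator.

In this paper we give such a construction for all $n$ and all values of the parameters. We define an $L$-operator which degenerates at $n$ freely chosen points $u_1,\dots,u_n$. For a product of $M$ such $L$-operators we find explicit operators which realize the symmetric group on the $nM$ parameters, and we show that generically there are no other intertwining operators. The $R$-operator is a product of $n^2$ elementary ones. The precise statement is the Theorem in Section~6.

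The plan of permuting parameters is that of \cite{DKK,DM}. The main difficulty is the transposition of two parameters belonging to neighbouring $L$-operators. In \cite{Z,DKK,DM} it is a multiplication operator, but in our realization for $n\ge3$ it has to act on the inner variables of one of the factors. We find an explicit operator which conjugates it to a reflection of a single variable. The second new ingredient is the uniqueness theorem, which replaces the star-triangle relations and reduces the Yang--Baxter equation to a comparison of leading coefficients.

Several other ingredients are borrowed. Our $L$-operator is composed of the factorized $L$-operators of \cite{Has}, with decreasing ranks. The resulting sums over paths are of the kind introduced by Odesskii and Feigin \cite{OF1,OF2}, who also found intertwining operators of finite order for related algebras \cite{OF1}. The kernels of our elementary series are those of the type $A$ integral transforms in \cite{SW,BS}, and the identities they satisfy are of the kind studied in \cite{KN}. A systematic use of formal elliptic difference operators is made in \cite{Rains}. We prove all the identities that we need. Our operators have the same status as those of \cite{Z}: they are formal series, which act on combs. We do not obtain an analogue of the integral realization of \cite{DS}.

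Section~2 introduces the representations. Section~3 describes the formal difference operators and two basic series. The intertwining operators are constructed in Section~4, and their uniqueness is proved in Section~5. Section~6 treats the $R$-operator, and Section~7 contains concluding remarks. Appendix~A lists the facts about special functions, and Appendix~B contains the calculations with them.

\section{Representations of the $\ZZ_n$ Sklyanin algebra}

Let $\theta(z)=\theta_1(z|\tau)$ and $\Lambda=\ZZ+\tau\ZZ$. We fix $h\in\CC$ such that $kh\notin\Lambda$ for $k=1,2,\dots$; in the notation of \cite{Z}, $h=2\eta$. By $\Theta_m(\alpha)$ we denote the space of theta-functions of order $m$ with sum of zeros $\alpha$ (Appendix~A). If $\phi_1,\dots,\phi_n$ is a basis of $\Theta_n(0)$, the functions $\phi_a^\alpha(s)=\phi_a(s-\alpha/n)$ form a basis of $\Theta_n(\alpha)$.

The Shibukawa--Ueno operator \cite{SU} is, up to a scalar and a permutation,
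\[
(r(u)F)(s_1,s_2)=\frac{\theta(h)\theta(s_1-s_2-u)F(s_1,s_2)+\theta(u)\theta(s_1-s_2+h)F(s_2,s_1)}{\theta(s_1-s_2)} .
\]
It commutes with simultaneous translations of $s_1,s_2$. Comparison of multipliers gives
\begin{equation}\label{Belavin}
r(u-v)\,\phi_a^{\alpha-u}\otimes\phi_{a'}^{\alpha+h-v}
=\sum_{b,b'}\check R_{aa',bb'}(u-v)\,\phi_b^{\alpha-v}\otimes\phi_{b'}^{\alpha+h-u},
\end{equation}
with $\check R$ independent of $\alpha$. Felder and Pasquier \cite{FP} showed that $\check R$ is proportional to Belavin's matrix multiplied by the permutation. We take (\ref{Belavin}) as its definition.

Consider a triangular array of variables with rows
\[
x^k=(x^k_1,\dots,x^k_{m_k}),\qquad m_k=n-k,\qquad k=0,\dots,n-1,
\]
and one more variable $\kappa$. The only variable of the last row is also denoted by $w$. Let $T^k_j$ and $T_\kappa$ be the shifts of $x^k_j$ and $\kappa$ by $h$, and put
\[
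\sigma_k=\sum_jx^k_j,\qquad d^k_j=\prod_{l\ne j}\theta(x^k_j-x^k_l),\qquad
\Pi_k(s)=\prod_j\theta(s-x^k_j),\qquad \Pi_n=1 .
\]
With each row we associate an operator on functions of an auxiliary variable:
\begin{equation}\label{E}
(E_k(t)F)(s)=\sum_j\frac{\theta(t+s-x^k_j)}{d^k_j}\prod_{l\ne j}\theta(s-x^k_l)\;F(x^k_j)\,T^k_j .
\end{equation}
This is the factorized $L$-operator of rank $m_k$, written as a generating function. The values of $F$ may be operators acting on lower rows. Set
\[
b_k(s;t)=\bigl(E_k(t)E_{k+1}(t)\cdots E_{n-1}(t)\,1\bigr)(s),\qquad b_n=1 .
\]
Each term of $b_k$ shifts one variable in each of the rows $k,\dots,n-1$. Its coefficient lies in $\Theta_{m_k}(\sigma_k-t)$ as a function of $s$, and in $\Theta_{m_k}(w-s)$ as a function of $t$. Hence we can define the $L$-operator by the expansion
\begin{equation}\label{L}
\sum_b\phi_b^{w-u}(t)\,L_{ab}(u)=
\sum_{i=1}^n\frac{\phi_a^{\kappa-u}(x^0_i)}{d^0_i}\,\theta(u+t-x^0_i)\,b_1(x^0_i;t)\,T^0_iT_\kappa .
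\end{equation}

\begin{prop}\label{pRLL}
The matrix $L(u)$ satisfies (\ref{RLL}).
\end{prop}

The proof is in Appendix~B. Every term of $L(u)$ increases $\kappa$ and all $\sigma_k$ by $h$. So $L(u)$ commutes with the functions
\begin{equation}\label{params}
u_1=\kappa-\sigma_0,\qquad u_{k+1}=\sigma_{k-1}-\sigma_k-m_kh\quad(1\le k\le n-1).
\end{equation}
Giving them arbitrary complex values $\bu=(u_1,\dots,u_n)$, we obtain a representation $L(u|\bu)$. It acts on functions of $\kappa$ and of the $n(n-1)/2$ \emph{free variables} $x^k_j$, $j<m_k$. We shall see in Proposition~\ref{pinv} that $u_1,\dots,u_n$ are exactly the points where $L(u|\bu)$ degenerates.

For $n=2$ take $z=(x^0_2-x^0_1)/2$ and $\phi_{1,2}(s)=\theta_{4,3}(s|\tau/2)$. The addition formula then turns (\ref{L}) into $T_\kappa$ times the transpose of Sklyanin's $L$-operator in the factorized form used in \cite{Z}, with $u_1-u_2=(2\ell+1)h$. In this case $\kappa$ decouples.

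\section{Formal difference operators}

Take $M$ independent copies of the above variables, called sites, and consider the monodromy matrix
\[
\TT(u)=L^{(1)}(u)\cdots L^{(M)}(u).
\]
We number the parameters (\ref{params}) of all sites consecutively, $\bu=(u_1,\dots,u_{nM})$, and put $\Sigma_r=u_1+\dots+u_r$. As \emph{coordinates} on the level set with given $\bu$ we take the free variables and $\hat\kappa_p=\kappa_p+\Sigma_{n(p-1)}$, $p=1,\dots,M$. This identifies all level sets with each other. If the rows are also numbered consecutively, the last variable of the $r$-th row is
\begin{equation}\label{last}
\ell_r=-\Sigma_r+(\text{a function of the coordinates independent of }\bu).
\end{equation}
The restriction of $\TT(u)$ to a level set is denoted by $\TT(u|\bu)$.

The shifts $U^k_j=T^k_j(T^k_{m_k})^{-1}$ of all sites generate a lattice $Q$. Let $Q_+\subset Q$ be the cone generated by all $T^k_{j+1}(T^k_j)^{-1}$. We denote by $\DD$ the ring of series $\sum_{\gamma\in Q}X_\gamma U^\gamma$ supported in a translate of $Q_+$, whose coefficients are meromorphic functions of the coordinates. Each coefficient of a product is a finite sum. If the support lies in $\gamma+Q_+$ and $X_\gamma\neq0$, we call $X_\gamma$ the leading coefficient; such a series is invertible. For a generic point $x$, these series are well-defined operators on functions supported in finitely many translates of $x-hQ_+$ by $hQ$. These functions are the multivariable version of the one-sided combs of \cite{Z}.

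The functions $\kappa$, $\sigma_k$, $w$ of each site are central in $\DD$. On a level set,
\begin{equation}\label{strip}
L=L^\circ\,\mathsf T,
\end{equation}
where $\mathsf T$ shifts $\kappa$ at fixed free variables. The matrix $L^\circ$ has entries in $\DD$, and is obtained from (\ref{L}) by omitting $T_\kappa$ and replacing $T^k_j$ by $U^k_j$.

We now introduce two series acting on one row $x=(x_1,\dots,x_m)$. Let $G$ be the elliptic gamma-function normalized by $G(z+h)=\theta(z)G(z)$ (Appendix~A). For $\epsilon=+$ put $*=m$, and for $\epsilon=-$ put $*=1$. Define
\begin{equation}\label{A}
A_\epsilon(\lambda)=\sum_{\nu}
\frac{\prod_{q=0}^{|\nu|-1}\theta(\lambda+qh)}{\prod_{j\ne *}\prod_{q=1}^{\nu_j}\theta(-qh)}
\prod_{i\ne j}\frac{G(\epsilon(z_j-x_i))}{G(z_j-z_i)}\;e^{(z-x)\cdot\partial}.
\end{equation}
The sum is over non-negative integers $\nu_j$, $j\ne*$, with $|\nu|=\sum\nu_j$ and
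\[
z_j=x_j-\epsilon\nu_jh\quad(j\ne*),\qquad z_*=x_*+\epsilon(\lambda+|\nu|h).
\]
The last factor in (\ref{A}) is the translation taking $f(x)$ to $f(z)$. For both signs, $A_\epsilon(\lambda)$ is a series supported in $Q_+$, with non-zero leading coefficient, times the translation of $x_*$ by $\epsilon\lambda$. For $m=2$, $A_+$ is the series ${}_4\omega_3$ of \cite{Z}, up to normalization.

\begin{prop}\label{pA}
\textup{(a)} Let $F\in\Theta_{2m}(2\sigma+\lambda-(m-1)h)$ and $\mathcal D=\sum_jF(x_j)d_j^{-1}T_j$. Then the coefficients of $\mathcal DA_+(\lambda)$ and $A_+(\lambda)\mathcal D$ agree on the hyperplane $\sum x_j=\sigma$.

\textup{(b)} For constants $a,b$ let
\[
\mathcal D(\alpha,\beta)=\sum_j\frac{\theta(\alpha+a-x_j)\theta(\beta+x_j-b)}{d_j}\prod_{l\ne j}\theta(a-x_l)\theta(x_l-b)\,T_j .
\]
Then $\mathcal D(\alpha,\beta)A_-(\lambda)=A_-(\lambda)\mathcal D(\beta-h,\alpha+h)$ for $\lambda=\alpha-\beta+h$.

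\textup{(c)} For any $s$ and $\lambda$,
\[
\Bigl(\sum_j\frac{\theta(\lambda+s-x_j)}{d_j}\prod_{l\ne j}\theta(s-x_l)\,T_j\Bigr)A_-(\lambda+h)=A_-(\lambda)\prod_l\theta(s-x_l).
\]
\end{prop}

The proof is in Appendix~B.

\section{Intertwining operators for arbitrary weights}

Let $\pi_r$ be the transposition of $u_r$ and $u_{r+1}$. For $1\le r<nM$ we construct an invertible $S_r(\bu)\in\DD$ such that
\begin{equation}\label{intw}
\TT(u|\bu)\,S_r(\bu)=S_r(\bu)\,\TT(u|\pi_r\bu).
\end{equation}
In terms of the original variables, $S_r$ will be a series supported in $Q_+$ times the translation of $\ell_r$ by $u_r-u_{r+1}$. When $r=np$, the variable $\kappa_{p+1}$ is translated by the same amount. This translation maps the level set $\bu$ to the level set $\pi_r\bu$ and does not change the coordinates.

We write $A^k_\epsilon$ for the series (\ref{A}) acting on the row $x^k$, and put
\[
\Gamma_k=\prod_{i,j}G(x^k_i-x^{k+1}_j),\qquad \Gamma_{-1}=\Gamma_{n-1}=1 .
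\]
The functional equation for $G$ gives
\begin{equation}\label{gauge}
\Gamma_kT^k_iT^{k+1}_j\Gamma_k^{-1}=
\frac{\prod_{l\ne i}\theta(x^k_l-x^{k+1}_j-h)}{\prod_{l\ne j}\theta(x^k_i-x^{k+1}_l)}\,T^k_iT^{k+1}_j,
\qquad
\Gamma_kT^k_i\Gamma_k^{-1}=\frac{1}{\Pi_{k+1}(x^k_i)}\,T^k_i .
\end{equation}

\subsubsection*{Two parameters of the same site}

It suffices to consider one site. For $0\le k\le n-2$ put
\begin{equation}\label{Sin}
S_{k+1}=\Gamma_{k-1}^{-1}\,A^k_+(u_{k+1}-u_{k+2})\,\Gamma_{k-1}.
\end{equation}
Conjugate the right-hand side of (\ref{L}) by $\Gamma_{k-1}$ and fix the shifted variable in every row other than $x^k$. What remains is an operator $\sum_jF(x^k_j)(d^k_j)^{-1}T^k_j$, times factors and shifts which commute with $A^k_+$.

For $k=0$, the function $F(x)$ is $\phi_a^{\kappa-u}(x)\theta(u+t-x)$ times a coefficient of $b_1(x;t)$. So $F\in\Theta_{2n}(\kappa+\sigma_1)$. For $k\ge1$, by (\ref{gauge}), $F(x)$ is
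\[
\theta(t+x^{k-1}_i-x)\prod_{l\ne i}\theta(x^{k-1}_l-x-h)
\]
times a coefficient of $b_{k+1}(x;t)$. So $F\in\Theta_{2m_k}(\sigma_{k-1}+\sigma_{k+1}-m_kh)$. In both cases (\ref{params}) shows that the sum of zeros equals
\[
2\sigma_k+(u_{k+1}-u_{k+2})-(m_k-1)h .
\]
Proposition~\ref{pA}(a) now gives (\ref{intw}), since $S_{k+1}$ commutes with $\phi_b^{w-u}(t)$. If $u_{k+2}-u_{k+1}\in h\ZZ_{\ge0}$, the series (\ref{Sin}) terminates.

\subsubsection*{Two parameters of neighbouring sites}

It suffices to consider two sites and $r=n$. We mark the variables of the second site by a tilde, and replace $\tilde\kappa$ and $\tilde x^0_j$ by
\[
\delta=(w-\tilde\kappa)/n,\qquad y_j=\tilde x^0_j+\delta .
\]
Then $\phi_b^{\tilde\kappa-u}(\tilde x^0_j)=\phi_b^{w-u}(y_j)$. Hence the matrix product $L(u)\tilde L(u)$ is computed by putting $t=y_j$ in (\ref{L}). Its terms do not shift $\delta$, and they involve the rows $x^1,\dots,x^{n-1}$ only through the operators
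\[
B_{ij}=b_1(x^0_i;y_j)\,T^0_i\,T_{y_j}.
\]
It is therefore enough to find an operator which acts on these rows, has coefficients depending only on the $x^k$ and on $y$, and commutes with all $B_{ij}$.

For $1\le k\le n-1$ put $C_k(y)=\Gamma_k^{-1}A^k_-(y)\Gamma_k$, where $y$ is a scalar variable. This operator acts on the row $k$ and depends only on the rows $k$ and $k+1$. It has the following properties:
\begin{align}
\bigl(E_{n-1}(t)1\bigr)\,C_{n-1}(y)&=C_{n-1}(y)\,\bigl(E_{n-1}(t-y)1\bigr),\label{C1}\\
E_k(t)E_{k+1}(t-y)\,C_k(y)&=C_k(y)\,E_k(t-y)E_{k+1}(t)\qquad(k\le n-2),\label{C2}\\
\bigl(E_k(y)\Pi_{k+1}\bigr)T_y\,C_k(y)&=C_k(y)\,\Pi_k\,T_y .\label{C3}
\end{align}
The first holds because $C_{n-1}(y)=e^{-y\partial_w}$. For the second, conjugate by $\Gamma_k$ and fix the shifted variable $x^{k+1}_j$. By (\ref{gauge}), the operator acting on the row $k$ on the left is $\mathcal D(t,t-y+h)$ with $a=s$, $b=x^{k+1}_j+h$, and the one on the right is $\mathcal D(t-y,t+h)$. So (\ref{C2}) is Proposition~\ref{pA}(b). In (\ref{C3}), conjugation by $\Gamma_k$ removes the factor $\Pi_{k+1}(x^k_j)$, and what remains is Proposition~\ref{pA}(c).

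Now define
\begin{equation}\label{J}
J=J_1J_2\cdots J_{n-1},\qquad J_q=C_{n-1}(y_q)C_{n-2}(y_q)\cdots C_q(y_q).
\end{equation}
We claim that $B_{ij}J=J\hat B_{ij}$, where
\begin{equation}\label{Bhat}
\hat B_{ij}=\bigl(E_1(y_j-y_1)\cdots E_{j-1}(y_j-y_{j-1})\,\Pi_j\bigr)(x^0_i)\;T^0_i\,T_{y_j}.
\end{equation}
To see this, move $B_{ij}$ to the right through $J_1,J_2,\dots$ in turn.
\begin{itemize}
\item For $q<j$, relation (\ref{C1}) subtracts $y_q$ from the argument of $E_{n-1}$, and (\ref{C2}) carries this change up to $E_q$. So $J_q$ replaces $E_q(y_j)$ by $E_q(y_j-y_q)$.
\item For $q=j$, relation (\ref{C3}) removes $E_{n-1},\dots,E_j$ one after another and leaves $\Pi_j$. This gives (\ref{Bhat}).
\item For $q>j$, the operator $J_q$ involves only $y_q$ and the rows $k\ge q$, so it commutes with (\ref{Bhat}).
\end{itemize}

The operators $\hat B_{ij}$ have a simple symmetry. Write $x^{n-2}=(a_1,a_2)$, and let $\varrho$ be the substitution
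\[
w\mapsto w'=a_1+a_2+y_n-y_{n-1}-h-w .
\]
Then $\varrho$ commutes with $\Gamma_{n-2}\hat B_{ij}\Gamma_{n-2}^{-1}$. Indeed, for $j\le n-2$ this operator does not contain $w$ and does not shift $a_1,a_2,y_{n-1},y_n$. For $j=n-1$, conjugation cancels the only factor containing $w$, namely $\theta(a_l-w)$, and the shift $T_{a_l}T_{y_{n-1}}$ preserves both $w$ and $w'$. For $j=n$, the shift $T_{a_l}T_wT_{y_n}$ increases both $w$ and $w'$ by $h$. Its coefficient depends on $w$ through
\[
\theta(y_n-y_{n-1}+a_l-w)\,\theta(a_{3-l}-w-h),
\]
which is invariant under $w\mapsto w'$.

Consequently the operator
\begin{equation}\label{Sn}
S_n=J\,\Gamma_{n-2}^{-1}\,\varrho\,\Gamma_{n-2}\,J^{-1}
\end{equation}
commutes with all $B_{ij}$. It remains to find its translation part. The operator $J$ translates $x^k_1$ by $-(y_1+\dots+y_k)$, and $J^{-1}$ undoes this. The substitution $\varrho$ commutes with the shifts in $Q$. So $S_n$ is a series supported in $Q_+$ times the translation of $w$, at fixed $\delta$, by the value of $w'-w$ at the translated point. Since $\sum_jy_j=w-u_{n+1}$, this value is
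\[
\sigma_{n-2}-2w+\sum_jy_j-h=u_n-u_{n+1}.
\]
This proves (\ref{intw}) for $r=n$. For $n=2$, formula (\ref{Sn}) reduces in our coordinates to multiplication by a ratio of four gamma-functions, the function $W^{z,\zeta}$ of \cite{Z}.

In (\ref{Sin}) and (\ref{Sn}), the argument of each gamma-function, and of each theta-function in a denominator other than $\theta(-qh)$, depends non-trivially on some free variable. Hence all $S_r(\bu)$ are defined and invertible for every $\bu$. At a generic point their coefficients are continuous in $\bu$.

\section{Uniqueness of the intertwining operators}

In this section we work on a level set and use (\ref{strip}). Thus every $T^k_j$ in $b_k$ is replaced by $U^k_j$. For one site put
\[
g_k(s;t)=\theta(u+t-s)\,b_{k+1}(s;t).
\]
Let $k\le n-2$ and $m=m_k$. The coefficients of $g_k$ lie in $\Theta_m(u+\sigma_{k+1})$ as functions of $s$, and in $\Theta_m(w-u)$ as functions of $t$. From (\ref{E}),
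\begin{equation}\label{rec}
g_k(x^{k+1}_j;t)=\theta(t)\,g_{k+1}(x^{k+1}_j;t)\,U^{k+1}_j,\qquad
g_k(s;0)=\theta(u-s)\,\Pi_{k+1}(s)\,D_{k+1},
\end{equation}
where $D_{k+1}=\sum_j(d^{k+1}_j)^{-1}b_{k+2}(x^{k+1}_j;0)\,U^{k+1}_j$. This operator is invertible: its leading term is the one which selects the first variable in every row. We also have
\begin{equation}\label{bar}
g_k(x^k_j;t)\,U^k_j=U^k_j\,g_k(\bar x_j;t),\qquad \bar x_j=x^k_j-h\ \ (j<m),\qquad \bar x_m=x^k_m,
\end{equation}
and $\sum_j\bar x_j=u_{k+2}+\sigma_{k+1}$ by (\ref{params}).

Consider two maps of left $\DD$-modules with values in $\DD\otimes\Theta_m(w-u)$:
\[
\mathcal M_k(u):\ (Z_j)\mapsto\sum_jZ_j\,g_k(x^k_j;t)\,U^k_j,\qquad
\mathcal N_k(u):\ \zeta\mapsto\zeta\bigl(g_k(\,\cdot\,;t)\bigr).
\]
Here $(Z_j)\in\DD^m$, and $\zeta$ is a linear functional on $\Theta_m(u+\sigma_{k+1})$ with coefficients in $\DD$, written on the left. The map $\mathcal M_{n-1}(u)$ is defined in the same way; it is multiplication by $\theta(u+t-w)$ and is bijective.

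\begin{prop}\label{pinv}
The map $\mathcal N_k(u)$ is bijective for $u\notin\{u_{k+3},\dots,u_n\}+\Lambda$, and $\mathcal M_k(u)$ is bijective for $u\notin\{u_{k+2},\dots,u_n\}+\Lambda$. The matrix $L^\circ(u)$ is invertible over $\DD$ if and only if $u\notin\{u_1,\dots,u_n\}+\Lambda$. Outside this set the coefficients of its inverse, taken at a generic point, are holomorphic in $u$.
\end{prop}

\begin{proof}
Choose a constant $s_0\notin u+\Lambda$. The evaluations at $s_0$ and at the points $x^{k+1}_j$ form a basis of functionals on $\Theta_m(u+\sigma_{k+1})$. Write $\zeta$ in this basis, with coefficients $\zeta_0$ and $\zeta_j$. By (\ref{rec}),
\[
\mathcal N_k\zeta=\zeta_0\,g_k(s_0;t)+\theta(t)\,\mathcal M_{k+1}(\zeta_j).
\]
The value at $t=0$ determines $\zeta_0$, because $g_k(s_0;0)$ is invertible. The functions in $\Theta_m(w-u)$ vanishing at $0$ form the space $\theta(t)\Theta_{m-1}(w-u)$. Hence $\mathcal N_k$ is bijective when $\mathcal M_{k+1}$ is, and has a kernel when $\mathcal M_{k+1}$ has one.

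By (\ref{bar}), $\mathcal M_k$ is the map $(Z_j)\mapsto\sum_jZ_jU^k_j\,\mathrm{ev}_{\bar x_j}$ followed by $\mathcal N_k$, where $\mathrm{ev}$ denotes evaluation. This first map is bijective for $u\notin u_{k+2}+\Lambda$ and has a kernel otherwise. Finally, $L^\circ=V\mathcal M_0$ as a matrix acting on rows, where
\[
V_{ai}=\phi_a^{\kappa-u}(x^0_i)/d^0_i ,
\]
and $V$ is singular exactly for $u\in u_1+\Lambda$. Descending induction on $k$ gives the assertions on invertibility.

In computing the inverse in this way, the only denominators depending on $u$ are $\theta(u-u_k)$ and $\theta(u-s_0)$; see Appendix~A. Since $s_0$ is arbitrary, the last assertion follows.
\end{proof}

In particular, two monodromy matrices can be intertwined by an invertible element of $\DD$ only if their sets of parameters coincide modulo $\Lambda$.

We call a function of the coordinates \emph{periodic} if it is invariant under $Q$ and under the simultaneous shift of all $\hat\kappa_p$ by $h$. Such functions commute with $\TT(u|\bu)$.

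\begin{prop}\label{puniq}
Let $u_1,\dots,u_{nM}$ be distinct modulo $\Lambda$. If $X\in\DD$ commutes with all entries of $\TT(u|\bu)$ for all $u$, then $X$ is a periodic function.
\end{prop}

\begin{proof}
By (\ref{strip}) the hypothesis reads $X\TT^\circ=\TT^\circ X'$. Here $\TT^\circ$ is the product of the matrices $L^\circ$ of all sites, and $X'$ is $X$ with all $\hat\kappa_p$ shifted by $h$.

\emph{Separation of the sites.} Write $\TT^\circ=L^\circ K$, where $L^\circ$ belongs to the first site. Then
\[
H(u):=L^\circ(u)^{-1}XL^\circ(u)=K(u)X'K(u)^{-1}.
\]
By Proposition~\ref{pinv}, these two expressions have no common singular point. So the coefficients of $H$ are entire in $u$.

Let $I_1$ and $I_2$ be the matrices of the operators $\phi(s)\mapsto\phi(s+1/n)$ and $\phi(s)\mapsto e^{2\pi is}\phi(s+\tau/n)$ on $\Theta_n(0)$. Their $n$-th powers are scalar, and they generate the full matrix algebra. From (\ref{L}),
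\[
L^\circ(u+1)=-I_1L^\circ(u)I_1^{-1},\qquad
L^\circ(u+\tau)=-e^{-\pi i\tau-2\pi i(u-(\kappa-w)/n)}\,I_2L^\circ(u)I_2^{-1}.
\]
The scalar factors are central, so $H(u+1)=I_1H(u)I_1^{-1}$ and $H(u+\tau)=I_2H(u)I_2^{-1}$. Thus $H$ is $n\Lambda$-periodic, and hence constant. It then commutes with $I_1$ and $I_2$, so it is a scalar matrix $X_1\in\DD$. We have obtained $XL^\circ=L^\circ X_1$ and $X_1K=KX'$. Repeating the argument, we find $X_0=X,X_1,\dots,X_M=X'$ such that $X_{p-1}L^\circ=L^\circ X_p$ for the $p$-th site.

It now suffices to prove the following for one site: if $YL^\circ(u)=L^\circ(u)Y'$ for all $u$, then $Y$ does not shift the variables of this site and commutes with all its $U^k_j$. Indeed, $Y$ then commutes with $L^\circ$, so $Y'=Y$. Hence all $X_p$ equal $X$, and $X$ is a periodic function.

\emph{The top row.} Put $u=u_1$. Then $\Pi_0\in\Theta_n(\kappa-u_1)$, and the row $v$ of its coefficients in the basis $\phi_a^{\kappa-u_1}$ satisfies $vV=0$. Therefore $vYV\mathcal M_0=0$. Since $\mathcal M_0(u_1)$ is bijective, $vYV=0$. Let $Y=\sum Y_\gamma U^\gamma$, and let $U^\gamma$ shift $x^0_i$ by $h\gamma_i$. The last equation says that
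\[
Y_\gamma\,\Pi_0(x^0_i+h\gamma_i)=0\qquad\text{for all }\gamma,\ i .
\]
As $h$ is not a torsion point, $Y_\gamma\ne0$ forces all $\gamma_i=0$. So $Y$ does not shift the row $0$, and it commutes with $V$. Cancelling $V$, we get for $k=0$
\begin{equation}\label{ind}
Y\,g_k(x^k_j;t)\,U^k_j=g_k(x^k_j;t)\,U^k_j\,Y'\qquad\text{for all }j,u,t .
\end{equation}

\emph{Descent.} Let $k\le n-2$ and $m=m_k$. Suppose that $Y$ does not shift the row $k$ and that (\ref{ind}) holds. Put $Y_j=(U^k_j)^{-1}YU^k_j$, so that $Y_m=Y$. By (\ref{bar}),
\[
Y_j\,g_k(\bar x_j;t)=g_k(\bar x_j;t)\,Y' .
\]
At $u=u_{k+2}$, relation (\ref{res}) gives $\sum_j\bar d_j^{-1}g_k(\bar x_j;t)=0$, where $\bar d_j=\prod_{l\neq j}\theta(\bar x_j-\bar x_l)$. All $Y_j$ commute with the $\bar d_l$. Hence
\[
\sum_{j<m}(Y_j-Y)\,\bar d_j^{-1}g_k(\bar x_j;t)=0 .
\]
The map $\mathcal N_k(u_{k+2})$ is injective, and these $m-1$ evaluations are independent. So $Y_j=Y$ for all $j$, that is, $Y$ commutes with the $U^k_j$.

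For generic $u$ we may now interpolate from the points $\bar x_j$; the interpolation coefficients commute with $Y$. This gives
\begin{equation}\label{alls}
Y\,g_k(s;t)=g_k(s;t)\,Y'
\end{equation}
for all $s,t$ and, by continuity, all $u$. Put $t=0$ and use (\ref{rec}). We find that $\Pi_{k+1}(s)^{-1}Y\Pi_{k+1}(s)$ does not depend on $s$. Comparing zeros in $s$, we see that $Y$ does not shift the row $k+1$. We may therefore substitute $s=x^{k+1}_j$ in (\ref{alls}). By (\ref{rec}) the result is (\ref{ind}) for $k+1$. This completes the induction.
\end{proof}

\section{The $R$-operator and the Yang--Baxter equation}

We first compute the leading coefficients. By (\ref{Sin}) and (\ref{Sn}), the leading coefficient of $S_r$ has the form
\[
F_r(\ell_r)\big/F_r(\ell_r+u_r-u_{r+1}),
\]
where $F_r$ is a product of factors $G^{\pm1}$, and its other arguments are not displayed. For (\ref{Sin}),
\[
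F_r=\Gamma_{k-1}^{-1}\prod_{j<m_k}G(x^k_j-\ell_r).
\]
For (\ref{Sn}), $F_r$ is the leading coefficient of $J\Gamma_{n-2}^{-1}$. There $\ell_r=w$ enters only through factors $G(a_l-w+\cdots)$, where the dots stand for a combination of $y_1,\dots,y_{n-1}$. These $y_j$ are functions of the coordinates independent of $\bu$.

In both cases, each factor containing $\ell_r$ has, up to a function of the coordinates, the argument $-\ell_r$ or $\ell_{r-1}-\ell_r$. By (\ref{last}), these are $\Sigma_r$ and $u_r$. Collecting the factors of the two kinds, we write the leading coefficient as
\[
\frac{\alpha_r(\Sigma_r)\,\beta_r(u_r)}{\alpha_r(\Sigma_r-u_r+u_{r+1})\,\beta_r(u_{r+1})},
\]
where $\alpha_r$ and $\beta_r$ depend otherwise only on the coordinates. This equals $\Psi(\bu)/\Psi(\pi_r\bu)$ for
\[
\Psi(\bu)=\prod_{r=1}^{nM-1}\Bigl(\alpha_r(\Sigma_r)\prod_{q\le r}\beta_r(u_q)\Bigr),
\]
because every factor of $\Psi$ except the $r$-th is invariant under $\pi_r$.

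Now take a word $\pi=\pi_{r_l}\cdots\pi_{r_1}$ and form the product
\begin{equation}\label{W}
W=S_{r_1}(\bu)\,S_{r_2}(\pi_{r_1}\bu)\cdots S_{r_l}(\pi_{r_{l-1}}\cdots\pi_{r_1}\bu).
\end{equation}
It satisfies $\TT(u|\bu)W=W\TT(u|\pi\bu)$, and its leading coefficient is $\Psi(\bu)/\Psi(\pi\bu)$. If $W$ and $W'$ come from two words for the same permutation, then $W'W^{-1}$ commutes with $\TT(u|\bu)$ and has leading coefficient $1$. For distinct parameters, Proposition~\ref{puniq} gives $W'=W$. By continuity of the coefficients, this holds for all $\bu$.

For two sites with parameters $\bu,\bv\in\CC^n$, we define the $R$-operator as the product (\ref{W}) for the permutation $(\bu,\bv)\mapsto(\bv,\bu)$:
\begin{equation}\label{R}
\RR(\bu,\bv)=(S_nS_{n-1}\cdots S_1)(S_{n+1}S_n\cdots S_2)\cdots(S_{2n-1}S_{2n-2}\cdots S_n).
\end{equation}
In the variables $\kappa_1,\kappa_2$ it includes the translation of $\kappa_2$ by $\sum_i(u_i-v_i)$. For $n=2$ it is the product $S_2S_1S_3S_2$ of \cite{Z,DKK}. We can now state the result.

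\begin{theorem}
Let $n\ge2$, and let $h$ be a non-torsion point of $\CC/\Lambda$.

\textup{(i)} For every $M\ge1$ and every $\bu\in\CC^{nM}$, the operators (\ref{Sin}), (\ref{Sn}) satisfy (\ref{intw}) and the Coxeter relations. That is, the product (\ref{W}) depends only on the permutation $\pi$.

\textup{(ii)} If the $u_r$ are distinct modulo $\Lambda$, every $X\in\DD$ with $\TT(u|\bu)X=X\TT(u|\pi\bu)$ for all $u$ is the operator (\ref{W}) multiplied by a periodic function.

\textup{(iii)} For all $\bu,\bv,\bw\in\CC^n$ the operator (\ref{R}) satisfies
\begin{gather*}
L^{(1)}(u|\bu)L^{(2)}(u|\bv)\,\RR(\bu,\bv)=\RR(\bu,\bv)\,L^{(1)}(u|\bv)L^{(2)}(u|\bu),\\
\RR(\bu,\bv)\,\RR(\bv,\bu)=1,\\
\RR_{12}(\bu,\bv)\,\RR_{23}(\bu,\bw)\,\RR_{12}(\bv,\bw)=\RR_{23}(\bv,\bw)\,\RR_{12}(\bu,\bw)\,\RR_{23}(\bu,\bv).
\end{gather*}
\end{theorem}

\begin{proof}
Part (i) has just been proved. Part (ii) is Proposition~\ref{puniq} applied to $XW^{-1}$. The first two relations in (iii) are (i) for $M=2$. For the third take $M=3$. Each $S_r$ was defined in terms of the one or two sites concerned, and acts trivially on the others. So both sides are products (\ref{W}) for the permutation $(\bu,\bv,\bw)\mapsto(\bw,\bv,\bu)$, and they coincide by (i).
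\end{proof}

\section{Concluding remarks}

The construction of \cite{Z} thus extends to Belavin's matrix of any rank and to representations with a full set of $n$ parameters. No restriction on the parameters is needed for the existence of the $R$-operator or for the Yang--Baxter equation. Two series, $A_+$ and $A_-$, suffice to build all the intertwining operators.

The main question left open is analytic. One would like to replace (\ref{A}) by the integral transforms with the same kernels \cite{SW,BS}, and so obtain an integral $R$-operator, as was done for $n=2$ in \cite{DS}. The kernel identities of Appendix~B do not depend on whether one sums or integrates. Our proof of the Coxeter relations, however, inverts the operators $D_k$ as formal series, and we have not found a substitute for this step in a space of analytic functions. For $n\ge3$ we therefore claim neither convergence of the series nor the Yang--Baxter equation for integral operators.

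\section*{Appendix A}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

The function $\theta$ is odd and entire, with simple zeros on $\Lambda$. It satisfies $\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-\pi i\tau-2\pi iz}\theta(z)$. The space $\Theta_m(\alpha)$ consists of the entire functions with the same multipliers as $\prod_{l=1}^m\theta(s-a_l)$, where $\sum a_l=\alpha$. It has dimension $m$.

Let $a_1,\dots,a_m$ be distinct modulo $\Lambda$. The determinant of the evaluations at these points is $\theta(\sum a_j-\alpha)\prod_{i<j}\theta(a_i-a_j)$, up to a nowhere vanishing factor. So a function in $\Theta_m(\alpha)$ is determined by its values at these points when $\sum a_j-\alpha\notin\Lambda$. Explicitly, for $F\in\Theta_m(\sum a_j-\lambda)$,
\begin{equation}\label{interp}
\theta(\lambda)F(s)=\sum_j\theta(\lambda+s-a_j)\prod_{l\ne j}\frac{\theta(s-a_l)}{\theta(a_j-a_l)}\,F(a_j).
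\end{equation}
If $\alpha=\sum a_j$, any $m-1$ of the evaluations are independent. In this case the residue theorem for $F(s)/\prod_l\theta(s-a_l)$ gives
\begin{equation}\label{res}
\sum_j\frac{F(a_j)}{\prod_{l\ne j}\theta(a_j-a_l)}=0 .
\end{equation}

By $G$ we mean any non-zero meromorphic solution of $G(z+h)=\theta(z)G(z)$. For $\operatorname{Im}h>0$ one can take the elliptic gamma-function $\Gamma(z|\tau,h)$ times the exponential of a quadratic polynomial. A solution exists for every $h\neq0$, since any equation $G(z+h)=a(z)G(z)$ with meromorphic $a\not\equiv0$ has a non-zero meromorphic solution \cite{Pr}. Only the functional equation is used in this paper.

\section*{Appendix B}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

\subsubsection*{The exchange relation}

We prove Proposition~\ref{pRLL}. Consider functions $\Phi(t_1,t_2;\xi_1,\xi_2)$, and write $t=t_1-t_2$, $\xi=\xi_1-\xi_2$. Let $P_t,P_\xi$ interchange the variables of the indicated pair, and let $r_t,r_\xi$ be the operator $r$ acting on that pair. Call $\Phi$ \emph{admissible} if $r_\xi(t)\Phi=\theta(t+h)P_t\Phi$, that is,
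\begin{equation}\label{adm}
\theta(h)\theta(\xi-t)\,\Phi+\theta(t)\theta(\xi+h)\,P_\xi\Phi=\theta(\xi)\theta(t+h)\,P_t\Phi .
\end{equation}
The function
\[
\psi_y=\theta(t_1+\xi_1-y)\,\theta(t_2+\xi_2-y-h)
\]
is admissible. Indeed, the three terms of (\ref{adm}) lie in the same space $\Theta_2$ as functions of $y$. At each of the points $y=t_1+\xi_1$ and $y=t_1+\xi_2$, one term vanishes and the other two agree.

For admissible $\Phi$ we have
\begin{equation}\label{key}
r_t(u-v)\bigl[\theta(u+t_1-\xi_1)\theta(v+t_2-\xi_2)\Phi\bigr]
=r_\xi(u-v)\bigl[\theta(v+t_1-\xi_1)\theta(u+t_2-\xi_2)\Phi\bigr].
\end{equation}
All four terms lie in $\Theta_2(v+\xi_1-t_2)$ as functions of $u$, so it is enough to check two points. At $u=v$ the identity is trivial. At $u=v+\xi$ it becomes (\ref{adm}) after cancelling $\theta(v+t_1-\xi_2)\theta(v+t_2-\xi_2)$.

Now consider, for one row, an operator
\[
(\mathcal L(u)f)(t)=\sum_if(x_i)\,d_i^{-1}\,\theta(u+t-x_i)\,\beta_i(t)\,T_i ,
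\]
where $\beta_i$ may be an operator in other variables. The product of two such operators, with separate auxiliary variables, acts by
\[
(\mathcal L(u)\otimes\mathcal L(v))F=\sum_{i,i'}\omega_{ii'}\,F(\xi_1,\xi_2)\,\theta(u+t_1-\xi_1)\theta(v+t_2-\xi_2)\,\Phi_{ii'}\,T_iT_{i'} .
\]
Here $\xi_1=x_i$, $\xi_2=x_{i'}+h\delta_{ii'}$, and
\[
\omega_{ii'}=\bigl(d_i\,T_id_{i'}T_i^{-1}\bigr)^{-1},\qquad
\Phi_{ii'}=\beta_i(t_1)\,T_i\beta_{i'}(t_2)T_i^{-1}.
\]
For $i\ne i'$, $\omega_{ii'}$ is $1/(\theta(\xi)\theta(\xi+h))$ times a factor symmetric in $i,i'$. Hence $r_\xi$ is self-adjoint for the sum over the two orderings of $i,i'$ with the weights $\omega$. For $i=i'$ we have $\xi=-h$, and $r_\xi$ acts as a scalar.

Suppose that for each unordered pair $\{i,i'\}$, the $\Phi_{ii'}$ and $\Phi_{i'i}$ are values of one admissible function. Then (\ref{key}) and self-adjointness give
\begin{equation}\label{rLL}
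r(u-v)\,\bigl(\mathcal L(u)\otimes\mathcal L(v)\bigr)=\bigl(\mathcal L(v)\otimes\mathcal L(u)\bigr)\,r(u-v).
\end{equation}

We apply this twice. For $\mathcal L=E_k$ we have $\beta_i(t)=\prod_{l\ne i}\theta(t-x_l)$. Then $\Phi_{ii'}$ equals
\[
\psi_{\xi_1+\xi_2}=\theta(t_1-\xi_2)\,\theta(t_2-\xi_1-h)
\]
times a factor which is symmetric in $t_1,t_2$ and depends only on $\{i,i'\}$. So $E_k$ satisfies (\ref{rLL}).

Next put $\Phi_k=b_k(\xi_1;t_1)\,b_k(\xi_2;t_2)$. Then $\Phi_{n-1}=\psi_wT_w^2$ is admissible, and $\Phi_k=(E_k(t_1)\otimes E_k(t_2))\Phi_{k+1}$. By (\ref{rLL}) for $E_k$ and induction, $\Phi_1$ is admissible. Hence (\ref{rLL}) holds for $\beta_i(t)=b_1(x^0_i;t)$. Apply it to $F=\phi_a^{\kappa-u}\otimes\phi_{a'}^{\kappa+h-v}$ and expand in the basis $\phi_b^{w-v}\otimes\phi_{b'}^{w+h-u}$. Since $L$ shifts $\kappa$ and $w$ by $h$, formulas (\ref{Belavin}) and (\ref{L}) give (\ref{RLL}).

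\subsubsection*{The kernel identities}

We prove Proposition~\ref{pA}. Let $e_j$ be the coordinate vectors of $\CC^m$, and let $Q$ now denote the integer vectors with zero sum. For generic $\mu\in\CC^m$ with $\sum\mu_j=\lambda$, consider the two-sided series
\[
\mathcal A_\epsilon(\mu)=\sum_{z\in x+\epsilon\mu+hQ}N(x,z)\,e^{(z-x)\cdot\partial},\qquad
N(x,z)=\frac{\prod_{i,j}G(\epsilon(z_j-x_i))}{\prod_jG(\mu_j)\prod_{i\ne j}G(z_j-z_i)} .
\]
Let $\mu_j\to0$ for $j\ne*$. The ratio $G(\mu_j+qh)/G(\mu_j)$ tends to $0$ for $q>0$, and to $1/(\theta(-h)\cdots\theta(qh))$ for $q\le0$. So $\mathcal A_\epsilon(\mu)$ tends to $A_\epsilon(\lambda)$ coefficientwise. Each coefficient of a product with a finite operator is a finite sum, so we may prove the identities for $\mathcal A_\epsilon$ and pass to the limit.

Let $\mathcal D=\sum_jc_j(x)\,d_j(x)^{-1}T_j$. After division by $N(x,z)$, the coefficients of $e^{(z-x)\cdot\partial}$ in the four products are as follows:
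\begin{align*}
\mathcal D\mathcal A_+&:\ \sum_i\frac{c_i(x)}{d_i(x)\prod_j\theta(z_j-h-x_i)},&
\mathcal A_+\mathcal D&:\ (-1)^{m-1}\sum_j\frac{c_j(z-he_j)}{d_j(z)\prod_i\theta(z_j-h-x_i)},\\
\mathcal D\mathcal A_-&:\ \sum_i\frac{c_i(x)}{d_i(x)}\prod_j\theta(x_i-z_j),&
\mathcal A_-\mathcal D&:\ -\sum_j\frac{c_j(z-he_j)}{d_j(z)}\prod_i\theta(z_j-x_i).
\end{align*}
In all cases $\sum z_j=\sum x_j+\epsilon\lambda+h$.

(a) Here $c_j(x)=F(x_j)$. The difference of the first two expressions is $(-1)^m$ times the sum (\ref{res}) over the $2m$ points $x_i$ and $z_j-h$. These points add up to $2\sigma+\lambda-(m-1)h$, so the difference vanishes.

(b) Denote the third expression for $\mathcal D(\alpha,\beta)$ by $I(x,z;\alpha,\beta)$. The fourth expression for $\mathcal D(\beta-h,\alpha+h)$ is then $-I(z,x;\beta,\alpha)$. Since $\sum z_j=\sum x_j+\beta-\alpha$, we can apply (\ref{res}) to the function
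\[
\theta(\alpha+a-s)\,\theta(\beta+s-b)\prod_j\theta(s-z_j)
\]
and the points $x_1,\dots,x_m,a,b$. This gives
\begin{align*}
\theta(a-b)\,I(x,z;\alpha,\beta)={}&\theta(\alpha)\theta(\beta+a-b)\prod_l\theta(a-z_l)\theta(x_l-b)\\
&-\theta(\beta)\theta(\alpha+a-b)\prod_l\theta(a-x_l)\theta(z_l-b).
\end{align*}
The right-hand side changes sign under $(x,\alpha)\leftrightarrow(z,\beta)$, which proves (b).

(c) On the left use $\mathcal A_-(\mu+he_1)$, and on the right $\mathcal A_-(\mu)$. Both sides are supported on $z\in x-\mu+hQ$, so $\prod_j\theta(s-z_j)\in\Theta_m(\sum x_j-\lambda)$. By (\ref{interp}), the third expression equals $\theta(\lambda)\prod_j\theta(s-z_j)$. Replacing $\mu_1$ by $\mu_1+h$ divides $N(x,z)$ by $\theta(\mu_1)$. So the left-hand side is $\theta(\lambda)/\theta(\mu_1)$ times the right-hand side. For generic $\lambda$ this factor tends to $1$ in the limit, and the result extends to all $\lambda$ by continuity.

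\end{document}
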